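\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf 1}
\title{\Large\bf A short proof of the dimension-free weak-type $(1,1)$ bound\\ for coordinatewise maximal Riesz truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\noindent\textbf{Abstract}. Mao recently proved that the $\ell^2$ sum of the maximal truncated Riesz transforms on $\mathbb R^d$ is of weak type $(1,1)$ with a constant independent of $d$. We give a short proof of this theorem. Each point mass is swept onto its own share of a bounded density, in such a way that its Newtonian field is unchanged outside a small set. The truncated Riesz kernel is a radial multiple of that field, so the theorem reduces to one $L^2$ estimate. This estimate follows from Plancherel's theorem, the method of rotations, and Doob's inequality on the sphere.

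\section{Introduction}

For $d\ge1$ and $t>0$, the Riesz kernel on $\mathbb R^d$ and the vector of truncated Riesz transforms are
\begin{equation}\label{rdef}
\begin{gathered}
 K(z)=c_d\frac{z}{|z|^{d+1}},\qquad c_d=\frac{\Gamma((d+1)/2)}{\pi^{(d+1)/2}},\\
 \mathbf R_tf(x)=(R_{i,t}f(x))_{i=1}^d=\int_{|x-y|>t}K(x-y)f(y)\,dy .
\end{gathered}
\end{equation}
The same formula defines $\mathbf R_t\nu$ for a finite measure $\nu$. The limit as $t\downarrow0$ is the vector Riesz transform $\mathbf R=(R_i)_{i=1}^d$, with multiplier $-\mathrm i\xi/|\xi|$. We study the operator
\begin{equation}\label{bdef}
 \mathcal B_df(x)=\Big(\sum_{i=1}^d\sup_{t>0}|R_{i,t}f(x)|^2\Big)^{1/2},
\end{equation}
in which every coordinate has its own radius. It dominates $\sup_{t>0}|\mathbf R_tf|$. If $f\in L^1$, then $\mathbf R_tf(x)$ is continuous in $t$, so rational radii suffice in \eqref{bdef}.

\subsection{Main result}

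We give a new proof of the following theorem of Mao \cite[Theorem~1.1]{Mao}.

\begin{theorem}\label{main}
For all $d\ge1$, all real or complex $f\in L^1(\mathbb R^d)$, and all $\lambda>0$,
\begin{equation}\label{w11}
 \lambda\,\big|\{x\in\mathbb R^d:\mathcal B_df(x)>\lambda\}\big|\le C\|f\|_1,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\subsection{Previous results and related methods}

Stein \cite{St83} proved dimension-free $L^p$ bounds for $\mathbf R$ when $1<p<\infty$, and raised the endpoint question in \cite{St86}. Janakiraman \cite{Jan} bounded the weak-type constant of a single $R_i$ by a multiple of $\log(d+1)$, and Spector and Stockdale \cite{SS21} gave another proof. Ouyang, Spector, and Stockdale \cite{OSS} then settled the question for $\mathbf R$ by means of an obstacle problem for $(-\Delta)^{1/2}$.

For the maximal truncations, dimension-free bounds are due to Kucharski and Wr\'obel \cite{KW} in $L^2$ and to Kucharski, Wr\'obel, and Zienkiewicz \cite{KWZ} in $L^p$; see also \cite{KK}. Guti\'errez and Manfredi \cite[Section~5.7]{GM} observed that a hard truncation destroys the local identity on which \cite{OSS} rests. The only earlier proof of Theorem~\ref{main} known to us is that of \cite{Mao}. It combines the fractional obstacle problem with the weak-type estimates of \cite{SS26} for the heat semigroup, a Mellin decomposition into three frequency ranges, complex heat times, a Wiener-type estimate on annuli, and the geometry of thin slabs. None of these is needed below.

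Several of our ideas come from earlier work.
\begin{itemize}
\item The use of a potential whose gradient vanishes off a small set comes from \cite{OSS}. Our obstacle problem is a version, with several sources, of the classical partial balayage \cite{GS}, in the energy form described in \cite[Section~3]{GR}. Partial balayage of point masses was applied to maximal functions in \cite{SS26}.
\item The reduction to point masses goes back to de Guzm\'an \cite{dG}. Point masses are also central to the treatment of Riesz transforms in \cite{SS21}.
\item From \cite[Sections~6 and~7]{Mao} we take the idea of coupling the sources to the bounded density, sorting the coupled pairs by distance, and moving the center of the kernel.
\item Proposition~\ref{var} is a special case of \cite[Proposition~3.1]{Mao}. We prove it differently, using the factorization of \cite{KW} and Bourgain's comparison with the Poisson semigroup \cite{Bo}.
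\item The method of rotations, with a factor $\sqrt d$ cancelled by orthogonality on the sphere, is that of Duoandikoetxea and Rubio de Francia \cite{DR}.
\end{itemize}
The new points are the exact formula \eqref{exact} for the hard truncations and the $L^2$ estimate for it in Proposition~\ref{core}.

\subsection{Notation and outline of the proof}

The letter $C$, and the constants implied by $\lesssim$, are absolute. For a family $V_t=(V_{i,t})_{i=1}^d$ of vector-valued functions, put
\[
 \mathcal N V=\Big(\sum_{i=1}^d\sup_{t\in\mathbb Q,\ t>0}|V_{i,t}|^2\Big)^{1/2}.
\]
We write $\omega(u)=\min\{u,1/u\}$ and $\widehat f(\xi)=\int e^{-\mathrm ix\cdot\xi}f(x)\,dx$. Let $\sigma$ be the uniform probability measure on $S^{d-1}$. In polar coordinates,
\begin{equation}\label{polar}
 \mathbf R_tf(x)=\alpha_d\int_t^\infty\!\!\int\theta f(x-r\theta)\,d\sigma(\theta)\frac{dr}r,
 \qquad
 \alpha_d=c_d|S^{d-1}|=\frac{2\Gamma((d+1)/2)}{\sqrt\pi\,\Gamma(d/2)}\le\sqrt d .
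\end{equation}
The last inequality follows from $\Gamma(s+\frac12)\le\sqrt s\,\Gamma(s)$.

Besides elementary properties of Newtonian potentials, we use four classical facts.
\begin{itemize}
\item[(a)] The Poisson maximal operator $g\mapsto\sup_{t>0}|e^{-t\sqrt{-\Delta}}g|$ has norm at most $C$ on $L^2(\mathbb R^d)$ \cite[Chapter~III, Section~3]{StLP}.
\item[(b)] The Hardy--Littlewood maximal operator is bounded on $L^2(\mathbb R)$ \cite[Chapter~I]{StSI}.
\item[(c)] A martingale $S_0,\dots,S_n$ satisfies $\|\max_l|S_l|\|_2\le2\|S_n\|_2$ \cite[Chapter~VII]{Doob}.
\item[(d)] Each operator $f\mapsto\sup_{t>0}|R_{i,t}f|$ is of weak type $(1,1)$ with a constant depending on $d$ \cite[Chapter~II, Section~4]{StSI}. This is used only for $d\le3$.
\end{itemize}

The proof starts from the factorization
\begin{equation}\label{factor}
 K(x-y)\one_{\{|x-y|>t\}}=c_d\,\frac{\one_{\{|x-y|>t\}}}{|x-y|}\cdot\frac{x-y}{|x-y|^d}.
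\end{equation}
The last factor is the Newtonian field of a unit mass at $y$. In Section~\ref{s2} we replace the field of each point mass by that of a bounded density, exactly, outside a small set. The scalar factor in \eqref{factor}, which contains the cutoff, is left alone. It then remains to bound the resulting expression in $L^2$. Section~\ref{s3} treats its main term by Plancherel's theorem. Section~\ref{s4} treats the error by Doob's inequality and completes the proof.

\section{The contact set and Newtonian fields}\label{s2}

\begin{proposition}\label{sweep}
Let $d\ge3$, $\lambda>0$, $y_1,\dots,y_n\in\mathbb R^d$, and $a_1,\dots,a_n>0$. Put $A=\sum_ja_j$. There are Borel functions $\mu_1,\dots,\mu_n\ge0$ and a set $\Omega\supset\{y_1,\dots,y_n\}$ such that $\mu=\sum_j\mu_j$ and $\Omega$ satisfy
\[
 \mu\le\lambda,\qquad \|\mu\|_1\le A,\qquad |\Omega|\le2A/\lambda,
\]
and
\begin{equation}\label{field}
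 a_j\frac{x-y_j}{|x-y_j|^d}=\int\frac{x-z}{|x-z|^d}\,\mu_j(z)\,dz
 \qquad(x\notin\Omega,\ 1\le j\le n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi$ be the positive multiple of $|x|^{2-d}$ with $-\Delta\Phi=\delta_0$. If $\varphi\in L^1\cap L^\infty$ is real, then $\Phi*\varphi$ is a $C^1$ function tending to zero at infinity, its gradient is $(\nabla\Phi)*\varphi$, and
\[
 \mathcal E(\varphi):=\int\varphi\,(\Phi*\varphi)=(2\pi)^{-d}\int|\widehat\varphi(\xi)|^2|\xi|^{-2}\,d\xi<\infty .
\]
Let $B_j$ be the closed ball of volume $a_j/\lambda$ centered at $y_j$, and put $f_j=\lambda\one_{B_j}$. By the mean value property, $\Phi*f_j=a_j\Phi(\cdot-y_j)$ outside $B_j$.

Minimize $\sum_j\mathcal E(f_j-\mu_j)$ over all $(\mu_1,\dots,\mu_n)$ with
\[
 \mu_j\ge0,\qquad \sum_j\mu_j\le\lambda,\qquad \int\mu_j\le a_j+1 .
\]
These constraints define a nonempty, bounded, closed, convex subset of $(L^2)^n$. The functional is convex, and it is lower semicontinuous by Fatou's lemma on the Fourier side. Hence a minimizer exists. Put $u_j=\Phi*(f_j-\mu_j)$. If $\varphi\in L^1\cap L^\infty$ and $\mu_j$ may be replaced by $\mu_j+\varepsilon\varphi$ for all small $\varepsilon>0$, then differentiation at $\varepsilon=0$ gives
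\begin{equation}\label{first}
 \int u_j\varphi\le0 .
\end{equation}

Take first $\varphi=-\mu_j\one_{\{u_j<0\}}$. Then \eqref{first} shows that $\mu_j=0$ almost everywhere on the open set $\{u_j<0\}$. Thus $u_j$ is superharmonic there, and it vanishes on the boundary and at infinity. By the minimum principle the set is empty, so $u_j\ge0$. Multiply the inequality $\Phi*\mu_j\le\Phi*f_j$ by $|x|^{d-2}$ and let $|x|\to\infty$. Fatou's lemma gives $\int\mu_j\le a_j$.

The mass constraint is therefore not active, and we may take $\varphi=\lambda-\mu$ in \eqref{first}, after restricting it to an arbitrary ball. Since $u_j\ge0$, it follows that $u_j=0$ almost everywhere on $\{\mu<\lambda\}$. The gradient of a $C^1$ function vanishes almost everywhere on its zero set, so $\nabla u_j=0$ almost everywhere on $\{\mu<\lambda\}$. Outside $B_j$, the equation $\nabla u_j(x)=0$ is exactly \eqref{field}. We let $\Omega$ be the union of $\{\mu=\lambda\}$, the balls $B_j$, and the exceptional null sets.
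\end{proof}

\section{Truncations with a variable inner radius}\label{s3}

In the next estimate, each part of the input has its own lower bound for the truncation radius.

\begin{proposition}\label{var}
Let $d\ge4$, and let $h_k\ge0$, $k\in\mathbb Z$, be measurable functions with $h=\sum_kh_k\in L^1\cap L^2$. Then the family $G_t=\sum_k\mathbf R_{\max\{t,2^k\}}h_k$ satisfies
\[
 \|\mathcal NG\|_2\lesssim\|h\|_2 .
\]
\end{proposition}

\begin{proof}
For each $t>0$ the series converges absolutely at every point, because $|K(z)|\le c_dt^{-d}$ for $|z|>t$. By Fatou's lemma we may assume that only finitely many $h_k$ are nonzero.

\smallskip\noindent\emph{Step 1: the multiplier.}
Let $p$ be the density of $\theta_1$ under $\sigma$, a multiple of $(1-v^2)^{(d-3)/2}$ on $[-1,1]$. Put
\[
 \psi(u)=\alpha_d\int_{-1}^1\sin(\sqrt d\,uv)\,v\,p(v)\,dv\qquad(u>0).
\]
Since $\int v^2p(v)\,dv=1/d$, we have $|\psi(u)|\le u$. On $[0,1]$ the function $vp(v)$ increases from zero and then decreases to zero, and $vp(v)\le\int_0^vp\le1/2$. Its total variation on $[-1,1]$ is thus at most $2$, and integration by parts gives $|\psi(u)|\le2/u$.

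Taking Fourier transforms in \eqref{polar}, we find that $\mathbf R_t=M_t\mathbf R$ on $L^2$, where $M_t$ has the real multiplier $m(t\rho)$, with
\[
 \rho=|\xi|/\sqrt d,\qquad m(s)=\int_s^\infty\psi(u)\,\frac{du}u .
\]
Here $m(0)=\frac\pi2\alpha_d\int|\theta_1|\,d\sigma=1$. Consequently
\begin{equation}\label{mult}
 |1-m(s)|\le s,\qquad |m(s)|\le2/s,\qquad |sm'(s)|\le\min\{s,2/s\}.
\end{equation}

\smallskip\noindent\emph{Step 2: the maximal function of $M_t$.}
If $t\mapsto V_t$ is a locally absolutely continuous curve in $L^2$, then
\begin{equation}\label{sob}
 \Big\|\sup_{t\in\mathbb Q,\ t>0}|V_t|\Big\|_2^2
 \le\int_0^\infty\big(\|V_t\|_2^2+\|t\partial_tV_t\|_2^2\big)\frac{dt}t .
\end{equation}
This is the inequality $\sup|v|^2\le\int_{\mathbb R}(|v|^2+|v'|^2)$ in the variable $\log t$, integrated over $x$. Summing over the coordinates gives the same bound for $\|\mathcal NV\|_2^2$ when $V_t$ is vector-valued.

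By \eqref{mult}, the function $\eta(s)=m(s)-e^{-s}$ satisfies $|\eta(s)|+|s\eta'(s)|\lesssim\omega(s)$. Apply \eqref{sob} to $\widehat{V_t}=\eta(t\rho)\widehat g$, and use Plancherel's theorem and (a). This gives
\begin{equation}\label{mstar}
 \|M_*g\|_2\lesssim\|g\|_2,\qquad M_*g:=\sup_{t\in\mathbb Q,\ t>0}|M_tg| .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison with a single function.}
Let $H=\sum_kM_{2^k}h_k$. For $\varphi\in L^2$ we have $|\langle H,\varphi\rangle|\le\int h\,M_*\varphi$, so $\|H\|_2\lesssim\|h\|_2$. By \eqref{mstar} again,
\[
 \|\mathcal N(M_t\mathbf RH)\|_2^2=\sum_i\|M_*R_iH\|_2^2\lesssim\|H\|_2^2\lesssim\|h\|_2^2 .
\]
The difference $V_t=G_t-M_t\mathbf RH$ has Fourier transform $\sum_kq_k(t,\rho)\widehat{\mathbf Rh_k}$, where
\[
 q_k(t,\rho)=m\big(\max\{t,2^k\}\rho\big)\,\big[1-m\big(\min\{t,2^k\}\rho\big)\big].
\]
This function is continuous in $t$. By \eqref{mult}, both $|q_k|$ and, for $t\ne2^k$, $|t\partial_tq_k|$ are at most $2\omega(2^{-k}t)$. Since $\sum_k\omega(2^{-k}t)\le3$, Plancherel's theorem and the Cauchy--Schwarz inequality give
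\[
 \|V_t\|_2^2+\|t\partial_tV_t\|_2^2\lesssim\sum_k\omega(2^{-k}t)\|h_k\|_2^2 .
\]
Now \eqref{sob} yields $\|\mathcal NV\|_2^2\lesssim\sum_k\|h_k\|_2^2\le\|h\|_2^2$.
\end{proof}

\section{Passage from Newtonian fields to hard truncations}\label{s4}

\subsection{A maximal inequality on the sphere}

Fix a unit vector $b\in\mathbb R^d$ and radii $t_1,\dots,t_d>0$. For $s\ge0$ and an interval $I\subset[0,\infty)$, define
\begin{equation}\label{ydef}
 Y_s(\theta)=\sum_{i:\,t_i<s}b_i\theta_i,\qquad
 O_I(\theta)=\sup_{r,s\in I}|Y_s(\theta)-Y_r(\theta)| .
\end{equation}

\begin{proposition}\label{doob}
For every interval $I\subset[0,\infty)$,
\[
 \alpha_d\|O_I\|_{L^2(\sigma)}\le4\Big(\sum_{i:\,t_i\in I}b_i^2\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
List the indices with $t_i\in I$ in order of nondecreasing $t_i$, and let $S_0=0,S_1,\dots,S_n$ be the partial sums of the terms $b_i\theta_i$ in this order. They form a martingale, because $\sigma$ is invariant under a change of sign of any one coordinate. For $r,s\in I$, the increment $Y_s-Y_r$ is a difference of two of these sums. By (c),
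\[
 \|O_I\|_{L^2(\sigma)}\le4\|S_n\|_{L^2(\sigma)}=4d^{-1/2}\Big(\sum_{i:\,t_i\in I}b_i^2\Big)^{1/2}.
\]
It remains to recall that $\alpha_d\le\sqrt d$.
\end{proof}

\subsection{Change of kernel center}

The following estimate assumes no relation between the points $y_j$ and the densities $\mu_j$.

\begin{proposition}\label{core}
Let $d\ge4$ and $y_1,\dots,y_n\in\mathbb R^d$. Let $\mu_1,\dots,\mu_n\in L^1\cap L^\infty$ be nonnegative Borel functions with sum $\mu$. For $x\notin\{y_1,\dots,y_n\}$ put
\begin{equation}\label{tdef}
 T_t(x)=c_d\sum_{j=1}^n\frac{\one_{\{|x-y_j|>t\}}}{|x-y_j|}\int\frac{x-z}{|x-z|^d}\,\mu_j(z)\,dz .
\end{equation}
Then $\|\mathcal NT\|_2\lesssim\|\mu\|_2$.
\end{proposition}

\begin{proof}
Sort each density by the distance to its source:
\[
 \mu_{j,k}(z)=\mu_j(z)\one_{\{2^{k-2}<|z-y_j|\le2^{k-1}\}},\qquad
 h_k=\sum_j\mu_{j,k}\qquad(k\in\mathbb Z).
\]
Then $\sum_kh_k=\mu$ almost everywhere. Let $G_t$ be the family associated with $(h_k)$ in Proposition~\ref{var}. It suffices to prove that $\|\mathcal N(T-G)\|_2\lesssim\|\mu\|_2$.

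Fix $x$ and write $s_j=|x-y_j|>0$. The number $\mathcal N(T-G)(x)$ is the supremum of
\[
 J=\sum_ib_i\big(T_{i,t_i}(x)-G_{i,t_i}(x)\big)
\]
over real unit vectors $b$ and rational $t_1,\dots,t_d>0$. We shall bound $|J|$ by an $L^2$ function of $x$ that does not depend on these choices. With $z=x-r\theta$ and the notation \eqref{ydef},
\[
 J=\alpha_d\sum_{j,k}\int_0^\infty\!\!\int
 \Big[\frac r{s_j}Y_{s_j}(\theta)-\one_{\{r>2^k\}}Y_r(\theta)\Big]
 \mu_{j,k}(x-r\theta)\,d\sigma(\theta)\frac{dr}r .
\]
The sum and the integrals converge absolutely. Split the bracket as
\[
 \Big(\frac r{s_j}-\one_{\{r>2^k\}}\Big)Y_{s_j}+\one_{\{r>2^k\}}\big(Y_{s_j}-Y_r\big),
\]
and write $J=J_1+J_2$ accordingly. Whenever $\mu_{j,k}(z)\ne0$, the triangle inequality gives
\begin{equation}\label{close}
 |s_j-r|\le|z-y_j|\le2^{k-1}.
\end{equation}

\smallskip\noindent\emph{The term $J_1$.}
Let $\gamma_j(z,\theta)$ be the sine of the angle between $z-y_j$ and $\theta$, and suppose that $\mu_{j,k}(z)\ne0$. If $r>2^k$, then $s_j\ge r/2$ and $|r/s_j-1|\le2^k/r$ by \eqref{close}. If $r\le2^k$, we project orthogonally to $\theta$ and obtain
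\[
 s_j=|z-y_j+r\theta|\ge|z-y_j|\,\gamma_j(z,\theta)\ge2^{k-2}\gamma_j(z,\theta).
\]
In both cases,
\[
 \Big|\frac r{s_j}-\one_{\{r>2^k\}}\Big|\le\frac{4\,\omega(2^{-k}r)}{\gamma_j(z,\theta)} .
\]
Define
\[
 g_{k,\theta}(z)=\sum_j\frac{\mu_{j,k}(z)}{\gamma_j(z,\theta)},\qquad
 W_\theta(x)=\sum_k\int_0^\infty\omega(2^{-k}r)\,g_{k,\theta}(x-r\theta)\,\frac{dr}r .
\]
Since $Y_0=0$, we have $|Y_{s_j}|\le O_{[0,\infty)}$. The Cauchy--Schwarz inequality on the sphere and Proposition~\ref{doob} now give
\[
 |J_1|\le4\alpha_d\int O_{[0,\infty)}(\theta)\,W_\theta(x)\,d\sigma(\theta)\le16E_1(x),
 \qquad E_1(x)^2:=\int W_\theta(x)^2\,d\sigma(\theta).
\]

To estimate $E_1$, fix $\theta$ and put $g_\theta=\sum_kg_{k,\theta}$. The kernel $\omega(2^{-k}r)/r=\min\{2^{-k},2^kr^{-2}\}$ is nonincreasing on $(0,\infty)$ and has integral $2$. Hence, for $0\le\varphi\in L^2$,
\[
 \int W_\theta\,\varphi\le2\int g_\theta(z)\Big(\sup_{L>0}\frac1L\int_0^L\varphi(z+r\theta)\,dr\Big)dz
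 \lesssim\|g_\theta\|_2\|\varphi\|_2,
\]
by (b) on each line parallel to $\theta$. Thus $\|W_\theta\|_2\lesssim\|g_\theta\|_2$. For $z\ne y_j$, rotation invariance and the beta integral give
\[
 \int\gamma_j(z,\theta)^{-2}\,d\sigma(\theta)=\int_{-1}^1\frac{p(v)}{1-v^2}\,dv=\frac{d-2}{d-3}\le2,
\]
where $p$ is again the density of $\theta_1$. Minkowski's inequality in $j$ then shows that $\int g_\theta(z)^2\,d\sigma(\theta)\le2\mu(z)^2$. Therefore
\[
 \|E_1\|_2^2=\int\|W_\theta\|_2^2\,d\sigma(\theta)\lesssim\|\mu\|_2^2 .
\]

\smallskip\noindent\emph{The term $J_2$.}
For $r>2^k$, let $I=[r-2^{k-1},r+2^{k-1}]$, and put
\[
 \beta_k(r)^2=\sum_{i:\,t_i\in I}b_i^2,\qquad
 F_k(r,x)^2=\int h_k(x-r\theta)^2\,d\sigma(\theta).
\]
By \eqref{close}, $|Y_{s_j}-Y_r|\le O_I$ whenever $\mu_{j,k}(x-r\theta)\ne0$. This bound does not involve $j$, so we may sum over $j$ and apply Proposition~\ref{doob} on the sphere. A weighted Cauchy--Schwarz inequality in $(k,r)$ then gives
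\[
 |J_2|\le4\sum_k\int_{2^k}^\infty\beta_k(r)F_k(r,x)\,\frac{dr}r\le4\sqrt Q\,E_2(x),
\]
where
\[
 Q=\sum_k\int_{2^k}^\infty\Big(\frac r{2^k}\Big)^{1/2}\beta_k(r)^2\,\frac{dr}r,\qquad
 E_2(x)^2=\sum_k\int_{2^k}^\infty\Big(\frac{2^k}r\Big)^{1/2}F_k(r,x)^2\,\frac{dr}r .
\]
For given $i$ and $k$, the conditions $r>2^k$ and $|r-t_i|\le2^{k-1}$ confine $r$ to an interval of length at most $2^k$. They also force $2^k<2t_i$ and $r>t_i/2$. Hence
\[
 Q\le\sum_ib_i^2\sum_{k:\,2^k<2t_i}\Big(\frac{2^{k+1}}{t_i}\Big)^{1/2}\le\frac2{1-2^{-1/2}}<7 .
\]
By translation invariance, $\|E_2\|_2^2=2\sum_k\|h_k\|_2^2\le2\|\mu\|_2^2$.

Neither $E_1$ nor $E_2$ depends on $b$ or on the radii $t_i$. Thus $\mathcal N(T-G)\le16E_1+11E_2$, and the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d\le3$ the theorem follows from (a sum of at most three instances of) fact (d). Let $d\ge4$ and $\lambda>0$.

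Consider first a measure $\nu=\sum_{j=1}^na_j\delta_{y_j}$ with $a_j>0$ and total mass $A$. Take $\mu_j$ and $\Omega$ from Proposition~\ref{sweep}, and define $T_t$ by \eqref{tdef}. Multiply \eqref{field} by $c_d\one_{\{|x-y_j|>t\}}/|x-y_j|$ and sum over $j$. In view of \eqref{factor}, the result is
\begin{equation}\label{exact}
 \mathbf R_t\nu(x)=T_t(x)\qquad(x\notin\Omega,\ t>0).
\end{equation}
Since $\|\mu\|_2^2\le\lambda A$, Chebyshev's inequality and Proposition~\ref{core} give
\begin{equation}\label{atoms}
 \big|\{\mathcal N(\mathbf R_t\nu)>\lambda\}\big|
 \le|\Omega|+\lambda^{-2}\|\mathcal NT\|_2^2\le\frac{CA}\lambda .
\end{equation}

Next let $0\le f\in L^1$. Form $\nu_l$ by moving the $f$-mass of each dyadic cube of side $2^{-l}$ in $[-l,l)^d$ to the center of that cube. For fixed $x$ and $t$, the function $y\mapsto K(x-y)\one_{\{|x-y|>t\}}$ is bounded, and it is continuous off a sphere. By dominated convergence, $\mathbf R_t\nu_l(x)\to\mathbf R_tf(x)$ as $l\to\infty$. Hence
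\[
 \mathcal B_df\le\liminf_{l\to\infty}\mathcal N(\mathbf R_t\nu_l)
\]
at every point. Each $\nu_l$ has mass at most $\|f\|_1$, so \eqref{atoms} and Fatou's lemma prove \eqref{w11} for $f$.

Finally, a complex $f\in L^1$ has the form $f_1-f_2+\mathrm if_3-\mathrm if_4$ with $0\le f_q\le|f|$. Then $\mathcal B_df\le\sum_{q=1}^4\mathcal B_df_q$, and we apply the preceding case to each $f_q$ at height $\lambda/4$.
\end{proof}

\end{document}
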